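\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\def\supp{\operatorname{supp}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ep{\varepsilon}
\def\rrule{\mathcal{R}}
\def\psiinf{\psi^{(\infty)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Fractal realizations from trivalent trees]{Fractal realizations of substitution tilings from trivalent trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank, Webster and Whittaker showed that a primitive, singly edge-to-edge self-similar tiling of the plane can be recomposed into infinitely many border-forcing self-similar tilings, by iterating a recurrent pair of graphs drawn on its prototiles. We give a simpler proof. When the graphs are trivalent trees, a recurrent pair can be found in a single step, by tracing each tree with small subtiles. Injectivity of the limit map follows from a short argument with nested arcs. The proof uses neither primitivity nor the singly edge-to-edge condition.
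\end{abstract}

\maketitle

\section{Introduction}

A tiling is self-similar when enlarging it by a fixed factor, and cutting up the enlarged tiles by a fixed rule, gives back the original tiling. This hierarchy does not determine the shapes of the tiles. One can often cut the tiles apart and assemble the pieces into new tiles, usually with fractal boundaries, which form another self-similar tiling with better properties.

\subsection{Overview of earlier work.}
A standard way to produce such tiles is to approximate the edges of a graph by paths in a much smaller copy of the same graph, and then to iterate. Kenyon \cite{Ken} constructed self-similar tilings with prescribed expansion in this way. Priebe and Solomyak \cite{PS} used the method to turn pseudo-self-similar tilings into self-similar ones, and the invariant curves of Bonk and Meyer \cite[Chapter 15]{BM} have a similar origin.

Frank, Webster and Whittaker \cite{FWW} developed the method into a way of recomposing a given self-similar tiling $T$. They draw a graph $G$ consisting of a tree in each prototile, and look for a copy $S$ of $G$ inside an iterated substitution of $G$. Such a \emph{recurrent pair} $(G,S)$ defines a map that can be iterated. If the limit map is injective, its image bounds a new tiling, called a \emph{fractal realization}. Their main result \cite[Theorem 6.6, with Proposition 8.1 and Corollary 8.2]{FWW} concerns primitive tilings of finite local complexity that are singly edge-to-edge, meaning that no two tiles share more than one edge. It states that such a tiling has infinitely many recurrent pairs that satisfy four \emph{injectivity conditions} and have border-forcing fractal realizations. Border forcing is the property needed for the cohomology computations of \cite{AP}, and the theorem also underlies the spectral triples of \cite{MW}.

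The proof in \cite{FWW} is the only one we know. It uses primitivity to route paths to a small copy of each prototile inside itself. The resulting graph is then substituted repeatedly, with the help of the singly edge-to-edge condition, until its combinatorial type stops changing. Injectivity is established by a case analysis in three further lemmas.

\subsection{Results.}
We give a self-contained proof of this theorem, stated below as Theorem \ref{thm:main}, in which there is no search for a stable combinatorial type. \emph{Every} graph $G$ made of trivalent trees already belongs to a recurrent pair with an injective limit map. Primitivity and the singly edge-to-edge condition play no role. Thus we also confirm the conjecture in \cite[Section 1.4]{FWW} for all tilings satisfying the conventions on vertices in Section \ref{sec:defs}.

The framework of recurrent pairs and limit maps is that of \cite{FWW}, as are the use of constant-speed parameterizations and the ideas behind Lemma \ref{lem:tiling}. Treating neighborhoods of vertices and of edges separately goes back at least to \cite{Ken}. We do not claim the use of degree-three vertices in such approximations as new; as we recall, it already occurs in \cite{PS}. The combinatorial step in Proposition \ref{prop:trace} is the usual proof that a minor of maximum degree three is a topological minor \cite[Section 1.7]{Die}. Our contribution is to show that this step replaces the existence algorithm of \cite{FWW}, and to shorten the proof of injectivity.

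\subsection{The method in an example.}
Suppose that the tiles are squares, and draw in each an H-shaped tree with one leaf on each side. Subdivide a square many times. The small squares along the H can be thinned to a tree of adjacent small squares with the same shape as the H. Each of them is adjacent in this tree to at most three others, and carries its own small H. Any two leaves of a tree span an arc, and any three span a tripod. Keeping just these arcs and tripods gives the required copy $S$. Four leaves need not span a cross, which is why we avoid vertices of higher degree. Nothing in this argument depends on the tiles being squares.

\subsection{Organization of the paper.}
Sections \ref{sec:defs} and \ref{sec:comb} contain the definitions and two elementary lemmas. In Section \ref{sec:limit} we pass from a recurrent pair to a fractal realization. In Section \ref{sec:exist} we construct recurrent pairs and prove the main theorem. The appendix, which is not used in the proof, explains one feature of the statement.

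\section{Tiling definitions}\label{sec:defs}

In this section we fix our notation and standing assumptions.

A \emph{tile} is a labelled closed topological disk in $\R^2$, and we use the same letter for a tile and its underlying set. A \emph{tiling} $T$ is a collection of tiles with disjoint interiors that covers the plane and consists of translates of finitely many \emph{prototiles}. We choose the prototiles among the tiles of $T$. The union of a set $Q$ of tiles is its \emph{support} $\supp Q$, the set of tiles meeting $C\subset\R^2$ is $[C]^T$, and the union of all tile boundaries is $\partial T$.

The tiling has \emph{finite local complexity} (FLC) if, up to translation, it has finitely many patches of diameter below any given bound. Two tilings are \emph{mutually locally derivable} (MLD) if the tiles of each at any point are determined, by a translation-invariant rule, by the tiles of the other within a fixed distance of that point.

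\begin{definition}
A tiling $T$ is \emph{self-similar} with expansion $\lambda>1$ if for each $t\in T$ the set $\lambda t$ is the support of a patch $\omega(t)\subset T$, and $\omega(t+x)=\omega(t)+\lambda x$ whenever $t,t+x\in T$. It \emph{forces the border} if there is a $k$ such that $[\lambda^k(t+x)]^T=[\lambda^kt]^T+\lambda^kx$ whenever $t,t+x\in T$.
\end{definition}

We call $T$ \emph{edge-to-edge} if the boundary of each prototile is divided into \emph{edges} by finitely many \emph{vertices}, at least three in number, with the following properties. A vertex of one tile is a vertex of every tile containing it. Each edge is common to two tiles, and its interior points lie in no other tile. This is the setting of \cite[Section 3.2]{FWW}; see Remark \ref{rem:scope}.

From now on $T$ is a self-similar, edge-to-edge tiling with FLC, and $d$ is the largest diameter of a tile. The tiles and edges of $\lambda^{-N}T$ are called \emph{$N$-subtiles} and \emph{subedges}. When $C$ is a subset of a tile under discussion, $[C]_N$ denotes the set of $N$-subtiles of that tile which meet $C$.

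\section{The combinatorics of tilings}\label{sec:comb}

In this section we describe the graphs that we draw on the tiles, and the adjacency graph in which we will trace them.

\subsection{Quasi-dual graphs and the tilings they induce}

\begin{definition}
A \emph{quasi-dual graph} $G$ consists of a finite tree $G_p$ embedded in each prototile $p$, and by translation a tree $G_t$ in each tile $t$, such that
\begin{enumerate}[(i)]
\item $G_p\cap\partial p$ is the set of leaves of $G_p$, and consists of one point in the interior of each edge of $p$;
\item all other vertices of $G_p$ have degree at least three; and
\item ($T$-consistency) two tiles with a common edge have the same leaf on it.
\end{enumerate}
The leaves are called \emph{boundary vertices} and the other vertices \emph{interior vertices}. An edge of $G_t$ containing a leaf is a \emph{leg}. We call $G$ \emph{trivalent} if all interior vertices have degree three.
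\end{definition}

Trivalent quasi-dual graphs always exist. Choose a point in the interior of each edge of $T$, using corresponding points on edges that are translates of one another. In each prototile, join two consecutive chosen points by an arc, and join the others to distinct interior points of this arc by disjoint arcs. The boundary vertex on any one edge can be prescribed.

We write $\Gamma(T,G)=\bigcup_{t\in T}G_t$. Each $N$-subtile $s$ carries a rescaled tree $G_s$, and $\rrule^N(G)_p$ denotes the union of these trees over the $N$-subtiles of $p$.

The tree $G_t$ cuts $t$ into closed disks, one for each vertex of $t$. The disks at a vertex $v$ of $T$ are glued cyclically along the half-edges at $v$, and form a closed disk $D_v$. This disk meets only the tiles of the \emph{star} $[v]^T$, so it lies in the interior of the support of the star. Label $D_v$ by the translation class of $[v]^T$ with the point $v$ marked. The disks $D_v$ form a tiling $T_G$ with $\partial T_G=\Gamma(T,G)$.

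\begin{lemma}\label{lem:tiling}
The tiling $T_G$ has FLC and is MLD with $T$. If $\Lambda=\lambda^N$ satisfies $\Lambda\Gamma(T,G)\subset\Gamma(T,G)$, then $T_G$ is self-similar with expansion $\Lambda$ and forces the border.
\end{lemma}

\begin{proof}
The labelled tile $D_v$ and the marked star of $v$ determine each other, which gives the first statement.

Under the additional hypothesis the boundary of $\Lambda D_v$ lies in $\partial T_G$, so $\Lambda D_v$ is a union of tiles $D_w$. Each such $w$ is interior to $\Lambda\supp[v]^T$. Its star is therefore part of $\omega^N([v]^T)$, which is determined by the labelled tile $D_v$. Hence $T_G$ is self-similar. Since there are finitely many labels, there is a $k$ such that $\Lambda^k\supp[v]^T$ contains the closed $2d$-neighborhood of $\Lambda^kD_v$ for every $v$. Then $\omega^{Nk}([v]^T)$ contains the star of every $w$ for which $D_w$ meets $\Lambda^kD_v$, so the border is forced.
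\end{proof}

\subsection{Adjacency of subtiles}
Fix $N$ and a prototile $p$. Let $\Delta_p$ be the graph with a \emph{node} for each $N$-subtile of $p$ and a \emph{link} for each subedge shared by two of them. Multiple links are allowed.

\begin{lemma}\label{lem:connected}
If $C\subset p$ is connected, then $[C]_N$ spans a connected subgraph of $\Delta_p$. Moreover, there is a connected open set $W(C)$ in the interior of $p$ that contains the interior of each member of $[C]_N$ and meets no other $N$-subtile.
\end{lemma}

\begin{proof}
Delete from $p$ the subtiles that miss $C$, and let $U$ be the component of the remainder containing $C$. Then $U$ is relatively open in the disk $p$ and contains the interior of each member of $[C]_N$. Removing $\partial p$ and the finitely many vertices of subtiles from $U$ leaves a connected set $W(C)$. Two subtiles that meet at a point of $W(C)$ share a subedge. So if $[C]_N$ split into two parts with no link between them, their supports would disconnect $W(C)$.
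\end{proof}

\section{Constructing fractal tilings from recurrent pairs}\label{sec:limit}

In this section we define the limit map of a recurrent pair and give a criterion for it to be injective.

\subsection{Recurrent pairs and their limit maps}

\begin{definition}
Quasi-dual graphs $G$ and $S$ form a \emph{recurrent pair of level $N\geq1$} if, for each prototile $p$, we have $S_p\subset\rrule^N(G)_p$ and there is a homeomorphism $\psi:G_p\to S_p$ taking each boundary vertex to the boundary vertex on the same edge of $p$.
\end{definition}

Parameterize each edge of $G$ by an interval, and use the parameter to measure lengths on that edge and on its copies. (Euclidean arc length can always be used; see Remark \ref{rem:length}.) After reparameterizing $\psi$, we may and do assume that it is \emph{piecewise constant-speed}: on each edge it multiplies lengths by a constant.

Put $\Lambda=\lambda^N$, and regard $X=\Gamma(T,G)$ as a graph whose edges are those of the trees $G_t$. The translates of $\psi$ fit together into a continuous injection $\psi:X\to\Lambda^{-1}X$, and $\psi(x)$ lies in exactly the same tiles as $x$. Thus $\sigma=\Lambda\psi$ is an injection of $X$ into itself, which maps each edge at constant speed onto a path of edges. For each tile $t$ the set $\Lambda^nt$ is a union of tiles, so induction gives
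\begin{equation}\label{eq:tiles}
x\in t\iff\sigma^n(x)\in\Lambda^nt .
\end{equation}

The maps $\psi^{(n)}=\Lambda^{-n}\sigma^n$ satisfy
\[
|\psi^{(n+1)}(x)-\psi^{(n)}(x)|=\Lambda^{-n}|\psi(\sigma^nx)-\sigma^nx|\le\Lambda^{-n}d.
\]
They therefore converge uniformly to a continuous map $\psiinf$, which we abbreviate to $h$. It satisfies
\begin{equation}\label{eq:h}
h\circ\sigma=\Lambda h,\qquad h(G_t)\subset t .
\end{equation}
Like each $\psi^{(n)}$, it commutes with translations between tiles of the same type.

When $h$ is injective, the \emph{fractal realization} of $(G,S)$ is obtained from $T_G$ by replacing each tile $D$ with the disk bounded by $h(\partial D)$, keeping its label.

\subsection{The limiting tiling}

\begin{definition}
A recurrent pair $(G,S)$ of level $N$ is \emph{separated} if the following hold in each prototile $p$.
\begin{enumerate}[(S1)]
\item No $N$-subtile meets two disjoint edges of $S_p$.
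\item For an edge $e$ of $S_p$, the set $\supp[e]_N\cap\partial p$ is empty unless $e$ is a leg. In that case it lies in the interior of the edge of $p$ on which $e$ ends.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:limit}
If $(G,S)$ is a separated recurrent pair of level $N$, then $\psiinf$ is injective. The fractal realization is a self-similar tiling with expansion $\lambda^N$ that has FLC, is MLD with $T$, and forces the border.
\end{thm}

\begin{proof}
If $\psi(x)$ lies in an $N$-subtile $s$, then $\sigma(x)$ lies in the tile $\Lambda s$, and so $h(x)\in s$ by \eqref{eq:h}. Hence for every edge $e$ of a tree $G_t$,
\begin{equation}\label{eq:tube}
h(e)\subset\supp[\psi(e)]_N .
\end{equation}
By (S2), the set $h(e)$ can meet $\partial t$ only in the interior of an edge of $t$ on which $e$ ends. In particular, every tile that meets $h(e)$ also meets $e$.

\emph{Nested arcs.} Each path $\sigma(e)$ has at least two edges. Otherwise one subtile would contain $\psi(e)$ and meet all the adjacent edges of $S$, contradicting (S2) if $e$ is a leg and (S1) if it is not. There are finitely many edges up to translation, so there is a $\rho<1$ such that every edge of a path $\sigma(e)$ has at most $\rho$ times the length of that path. Given $x\in X$, choose edges $e_n(x)\ni\sigma^n(x)$ with $e_{n+1}(x)\subset\sigma(e_n(x))$, and put
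\[
A_n(x)=\sigma^{-n}(e_n(x)).
\]
This is an arc containing $x$, which $\sigma^n$ maps onto $e_n(x)$ at constant speed. So $A_{n+1}(x)$ is a subarc of $A_n(x)$ with at most $\rho$ times its length, and these arcs shrink to $x$.

\emph{The points $x$ and $h(x)$ lie in the same tiles.} One direction is in \eqref{eq:h}. Conversely, if $h(x)\in t$ then $h(\sigma^nx)\in\Lambda^nt$. Thus $h(e_n(x))$ meets $\Lambda^nt$, and therefore so does $e_n(x)$. By \eqref{eq:tiles}, $A_n(x)$ meets $t$ for every $n$, so $x\in t$.

\emph{Injectivity.} We first show that if $x\in e$, $y\in f$ and $h(x)=h(y)$, then the edges $e$ and $f$ meet. If they belong to different tiles, then $h(x)$ is on the boundary of both tiles. So $e$ and $f$ end on the same edge of $T$ and share its boundary vertex. If they belong to the same tile, note that $h(\sigma x)=h(\sigma y)$. By the previous step $\sigma(x)$ and $\sigma(y)$ lie in the same tiles, that is, $\psi(x)$ and $\psi(y)$ lie in the same $N$-subtiles. By (S1), $\psi(e)$ meets $\psi(f)$, so $e$ meets $f$.

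Now suppose $h(x)=h(y)$. Then $h(\sigma^nx)=h(\sigma^ny)$, so $e_n(x)$ meets $e_n(y)$. As $\sigma^n$ is injective, $A_n(x)$ meets $A_n(y)$ for every $n$. Hence $x=y$.

\emph{The tiling.} We have shown that $h$ embeds $G_p$ in $p$, taking each boundary vertex to the interior of the same edge of $p$ and all other points to the interior of $p$. So the trees $H_p=h(G_p)$ form a quasi-dual graph with $\Gamma(T,H)=h(X)$. The curve $\partial D_v$ consists of the paths in the trees $G_t$ joining the boundary vertices next to $v$, and $h$ takes it to the corresponding curve for $H$. Thus the fractal realization is $T_H$. Since $\Lambda h(X)=h(\sigma X)\subset h(X)$, Lemma \ref{lem:tiling} completes the proof.
\end{proof}

\section{The existence of fractal quasi-dual tilings}\label{sec:exist}

In this section we prove the main theorem. We first recall the conditions of \cite[Definition 6.1]{FWW}.

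\begin{definition}
A quasi-dual graph $S$ satisfies the \emph{injectivity conditions for $M$-subtiles} if the following hold for each prototile $p$ and all distinct edges $e,f$ of $S_p$.
\begin{enumerate}[(I1)]
\item $[e]_M$ and $[f]_M$ have a subtile in common exactly when $e$ and $f$ share a vertex.
\item If they share the vertex $v$, then $[e]_M\cap[f]_M=[v]_M$, and this is a single subtile lying in the interior of $p$.
\item $\supp[e]_M$ contains no vertex of $p$.
\item $\supp[e]_M$ meets $\partial p$ exactly when $e$ does, and then the intersection is connected.
\end{enumerate}
\end{definition}

For a pair of level $M$ these conditions imply (S1) and (S2). So Theorem \ref{thm:limit} also reproves the injectivity criterion \cite[Proposition 6.2]{FWW} for such pairs.

\begin{thm}\label{thm:main}
Let $T$ be a self-similar, edge-to-edge tiling with FLC. Then $T$ has infinitely many recurrent pairs $(G,S)$ of quasi-dual graphs, with $\psi$ piecewise constant-speed, such that $S$ satisfies the injectivity conditions for $M$-subtiles for some $M$, and $\psiinf$ is injective. Their fractal realizations are distinct self-similar tilings that have FLC, are MLD with $T$, and force the border.
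\end{thm}

\begin{remark}\label{rem:scope}
Theorem \ref{thm:main} contains \cite[Theorem 6.6]{FWW}. Our requirement that each prototile have finitely many edges, and at least three, is implicit there. A quasi-dual graph is finite, and on a tile with two edges it is a single arc, which cannot satisfy both (I3) and (I4). As in the proof given in \cite{FWW}, the number $M$ need not be the level of the pair. The appendix shows that this cannot be avoided.
\end{remark}

\subsection{Tracing a trivalent graph}

\begin{prop}\label{prop:trace}
Let $G$ be a trivalent quasi-dual graph and let $\ep>0$. For every sufficiently large $N$ there is a separated recurrent pair $(G,S)$ of level $N$ such that
\begin{enumerate}[(i)]
\item for each vertex or edge $c$ of $G_p$, the set $\supp[\psi(c)]_N$ lies in the $\ep$-neighborhood of $c$; and
\item $S$ satisfies {\rm(I2)} for $N$-subtiles, and each edge of $S$ passes through the interior of every $N$-subtile it meets.
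\end{enumerate}
\end{prop}

\begin{proof}
Around each interior vertex $v$ of $G_p$ choose a closed round disk $B_v$ of radius less than $\ep/2$. Take these disks disjoint from each other, from $\partial p$, and from the edges not containing their centers. Consider the following finite list of compact sets: the disks, the edges of $p$, the edges of $G_p$, and the \emph{shortened edges} obtained from those of $G_p$ by removing the interiors of the disks. Let $N$ be so large that, for every $p$, each $N$-subtile of $p$ has diameter less than $\ep/2$ and does not meet two disjoint sets on the list. We drop the subscript $N$.

\emph{Clusters.} For an interior vertex $v$, put $Q_v=[B_v]$. For a boundary vertex $b$, choose a subedge $E_b\subset\partial p$ containing $b$. If there are two, take the one whose other endpoint comes first lexicographically. Let $s_b$ be the subtile of $p$ with edge $E_b$, and put $Q_b=\{s_b\}$.

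The shortened edges are pairwise disjoint, so a subtile that meets two edges of $G_p$ meets a disk. In particular $s_b$, which meets no disk, meets only the leg at $b$. It follows that the clusters $Q_v$, one for each vertex of $G_p$, are pairwise disjoint. Moreover, $Q_v$ and $[e]$ have a subtile in common exactly when $v\in e$, and a subtile outside the clusters belongs to at most one $[e]$.

\emph{A tree of subtiles.} By Lemma \ref{lem:connected}, the sets $Q_v$ and $[e]$ are connected in $\Delta_p$. For each edge $e=uv$ of $G_p$, take a shortest path in $[e]$ from $Q_u$ to $Q_v$. Its intermediate nodes lie in no cluster and on none of the other paths. Three paths arrive at the cluster of each interior vertex. Join their ends by a minimal connected subgraph of that cluster. Together with the three arriving links, this subgraph is a tree with three loose ends, hence a tripod. We obtain a tree $\tau_p\subset\Delta_p$ that is a subdivision of $G_p$. Each vertex $v$ is represented in it by a node of $Q_v$, and each edge $e=uv$ by a path in $Q_u\cup[e]\cup Q_v$.

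\emph{The graph $S$.} For each node $s$ of $\tau_p$, mark the edges of $s$ that are links of $\tau_p$, and mark $E_b$ as well if $s=s_b$. Two or three edges of $s$ are marked, and the leaves of $G_s$ on them span an arc or a tripod in $G_s$. Let $S_p$ be the union of these arcs and tripods. It is a tree in $\rrule^N(G)_p$, homeomorphic to $G_p$, which meets $\partial p$ in one point of each $E_b$.

The edge $\psi(e)$ meets just the subtiles on the path representing $e$, and passes through the interior of each. The only subtile of $p$ containing $\psi(v)$ is the one representing $v$. This gives (i), (ii) and (S1), while (S2) holds by the choice of $N$. In particular, $E_b$ lies in the interior of the edge of $p$ containing $b$. So the two tiles along an edge of $T$ choose $E_b$ from the same subedges, by the same translation-invariant rule. Hence $S$ is $T$-consistent.
\end{proof}

Proposition \ref{prop:trace} and Theorem \ref{thm:limit} already give a border-forcing fractal realization for every trivalent $G$. The pairs constructed also satisfy all the injectivity conditions for $N$-subtiles, except possibly the connectedness in (I4). It remains only to arrange this last clause, which we do by a suitable choice of $G$.

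\subsection{The connectedness condition}

\begin{lemma}\label{lem:draw}
There are an $M$ and a trivalent quasi-dual graph $G$ satisfying the injectivity conditions for $M$-subtiles, each of whose edges passes through the interior of every $M$-subtile it meets. The boundary vertex of $G$ on one given edge can be placed in any given open subarc.
\end{lemma}

\begin{proof}
Start with any trivalent graph having a boundary vertex in the given subarc. Apply Proposition \ref{prop:trace} with $\ep$ small, and call the resulting graph $F$ and its level $M$. Then $F$ has all the required properties except possibly connectedness in (I4). We drop the subscript $M$.

Let $e$ be a leg of $F_p$ ending on the edge $E$ of $p$. Let $J$ be the smallest subarc of $E$ containing $\supp[e]\cap\partial p$, and let $J^\circ$ be $J$ without its endpoints. We claim that every $s\in[J^\circ]$ meets $\partial p$ only in $J$. This is clear if $s\in[e]$. Otherwise, if the claim fails, an arc through the interior of $s$ joins a point of $J^\circ$ to a point of $\partial p\setminus J$. This arc separates the endpoints of $J$ in $p$. But it misses the connected set $W(e)$ of Lemma \ref{lem:connected}, whose closure contains both endpoints, a contradiction.

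By (S2), no subtile of $[J^\circ]$ meets another edge of $F_p$. By the claim, the sets $[J^\circ]$ belonging to different legs have no subtile in common. The connected open set $W(J^\circ)$ meets $e$, because $[J^\circ]$ contains the subtile in which $e$ ends. In a connected open planar set, any finite set of points can be moved to any other of the same size by a compactly supported piecewise linear homeomorphism. Use such a homeomorphism of $W(J^\circ)$ to make $e$ pass through the interior of every member of $[J^\circ]$.

Do this for each leg, and call the result $G$. The vertices have not moved, and the patch $[e]$ of each leg has become $[e]\cup[J^\circ]$, whose support meets $\partial p$ exactly in $J$. The intersections between the patches of distinct edges are unchanged. So $G$ satisfies (I1)--(I4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G$ and $M$ from Lemma \ref{lem:draw}, and apply Proposition \ref{prop:trace} to $G$. As $\ep\to0$, each arc $\psi(e)$ converges to $e$ in the Hausdorff metric. Indeed, by part (i), any limit of a subsequence is a connected compact subset of $e$ containing both of its endpoints. Since $e$ passes through the interior of every $M$-subtile it meets, and has positive distance from the others, we have $[\psi(e)]_M=[e]_M$ once $\ep$ is small. Likewise $[\psi(v)]_M=[v]_M$ for each interior vertex $v$. So $S$ inherits (I1)--(I4) from $G$. The pair is separated, so Theorem \ref{thm:limit} gives the injectivity of $\psiinf$ and the stated properties of the fractal realization.

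Finally, fix an edge $E$ and an open subarc of it, and place the boundary vertex $b$ of $G$ in this subarc. The boundary of the fractal realization meets $E$ only at $h(b)$. This point lies in the $N$-subtile containing $\psi(b)$, hence within $\ep$ of $b$, so it is in the subarc when $\ep$ is small. Infinitely many disjoint subarcs therefore give infinitely many distinct realizations.
\end{proof}

\begin{remark}\label{rem:length}
In \cite{FWW} the graphs are taken to be piecewise linear and lengths are Euclidean. Our graphs $G$ and $S$ are made from one initial trivalent graph by taking rescaled copies and applying piecewise linear homeomorphisms. So they are piecewise linear, or rectifiable, whenever the initial graph is. For polygonal tiles the initial graph can be drawn piecewise linearly. For arbitrary tiles it can be drawn rectifiably, since every boundary point can be reached from the interior by a path of finite length. To see this, mark an interior point of each prototile and join it by polygonal paths in the interior to the marked points of its $1$-subtiles. Then follow rescaled copies of these paths down a nested sequence of subtiles containing the boundary point.
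\end{remark}

\appendix

\section{An example}

We show that, even for a primitive, singly edge-to-edge tiling, there may be no recurrent pair of any level $N$ that satisfies the injectivity conditions for $N$-subtiles with the same $N$.

Divide the unit square into a $7\times7$ array of cells. In the bottom row, merge cells $2$ and $3$ into a domino, and cells $5$ and $6$ into another. Merge the other three cells of that row with the whole second row to form a comb with three teeth. Keep the remaining cells as square tiles, give all these tiles different labels, and repeat with period $\Z^2$. The resulting tiling is primitive, singly edge-to-edge, and self-similar with $\lambda=7$.

Let $p$ be a square tile and $E$ its bottom edge. The $N$-subtiles along $E$ are combs and dominoes. Suppose that $(G,S)$ has level $N$ and satisfies the conditions for $N$-subtiles, and let $e$ be the leg of $S_p$ ending on $E$. The graph $\rrule^N(G)_p$ crosses between a domino along $E$ and the rest of $p$ at only one point. By (I2), the interior end of $e$ is not in such a domino. So $e$ meets at most one of these dominoes, and it meets some comb along $E$. Thus $\supp[e]_N\cap\partial p$ contains the tips of the three teeth of that comb, but omits the midpoint of the base of a domino between them. By (I3) it also omits the corners of $p$, so it is disconnected, contrary to (I4).

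\end{document}
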